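# Scroll Wave Filaments Dragged Along Arbitrary Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scroll wave pinned to the tip of a moving rod leaves a filament in the rod's wake. For straight motion, the trailing end of this filament has been found to advance at $v_*=\pi\alpha/(2d)$, where $\alpha$ is the filament tension and $d$ is the gap under the rod. We analyze the underlying curvature flow model for arbitrary horizontal rod motion and prove that $v_*$ is a universal speed limit of the trailing end. Along gently curved trajectories, the filament follows the path, and its length equals the backlog of a queue that is fed by the rod and served at the rate $v_*$. All errors are bounded explicitly. Stretching has a sharp threshold at which the length grows logarithmically. In contrast, a rod of speed $V$ confined to a disk of radius $R_0$ sustains a mean length of at most $VR_0^2/(3\alpha)+\frac43(R_0+d)$, and the factor $1/3$ is optimal.

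---

Patterns in systems far from equilibrium are often organized by a few topological defects [1]. Their motion can obey laws that are much simpler than the underlying kinetics, and control over the defects gives control over the entire pattern. Important examples are the rotating waves of excitable media such as the Belousov-Zhabotinsky (BZ) reaction and cardiac tissue.

In three dimensions these vortices are scroll waves and their defects are curves called filaments. If twist and binormal drift are negligible, a filament $\mathbf X$ with curvature $\kappa$ and unit normal $\hat{\mathbf N}$ moves as [2,3]

$$\partial_t\mathbf X=\alpha\kappa\hat{\mathbf N}.\tag{1}$$

We consider positive tension $\alpha$ throughout.

Inert heterogeneities can pin filaments [4], and moving heterogeneities can reposition rotating waves [5,6]. Ke, Zhang, and Steinbock [5] translated a vertical rod along a straight line, leaving a gap $d$ above the floor of a BZ reactor. The pinned filament stretched out behind the rod. They described its trailing end by Mullins' hairpin, or "grim reaper" [7,8]. Setting the hairpin's asymptotic height equal to $d$ gave the speed

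$$v_*=\frac{\pi\alpha}{2d},\tag{2}$$

in agreement with their measurements. This argument presupposes a long, planar, steadily moving filament. The authors also conjectured that curved trajectories could be used to prepare filaments of arbitrary shape.

The closest mathematical results concern other boundary conditions. Plane curves in a strip converge to hairpins if their boundary slopes are fixed [9] or proportional to their displacement [10]. Plane curves with one fixed and one sliding end [11], space curves with two sliding ends [12], and periodic space curves that are graphs over an axis [13] have also been studied. None of these works treats a dragged end point.

In this Letter, we treat the dragging problem for arbitrary trajectories and speed protocols. We prove a speed limit for the trailing end and derive a law for the filament length that establishes the conjectured writing of curved shapes. We then determine the onset of stretching and show that confinement limits how much can be written. All results are exact statements about Eq. (1) with a point anchor at the rod's tip. We report no experiments or simulations.

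We measure lengths in units of $2d/\pi$ and speeds in units of $v_*$. Then $\alpha=1$, and the tip is at height $h=\pi/2$. Its horizontal position is $\mathbf a(t)$, and $S(t)=\int_0^t|\dot{\mathbf a}|\,dt'$ is the distance it has traveled. Both functions are smooth and are constant for $t\le0$. The filament is initially vertical and meets the no-flux floor at a right angle. Writing it as $(\mathbf r(z,t),z)$ with $\mathbf r\in\mathbb R^2$ turns Eq. (1) into

$$\mathbf r_t=D\,\mathbf r_{zz},\quad D=\frac1{1+|\mathbf r_z|^2},\quad \mathbf r_z(0,t)=0,\quad\mathbf r(h,t)=\mathbf a(t).\tag{3}$$

We call the lower end the foot and denote its speed by $v_f$. The tilt from the vertical is $\vartheta=\arctan|\mathbf r_z|$, and $L=\int_0^h|\mathbf r_z|\,dz$ is the length of the filament as seen from above. The planar hairpins are

$$x=ct+g_c(z),\qquad g_c(z)=-c^{-1}\ln\cos cz,\tag{4}$$

and have tilt $cz$.

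We use only standard parabolic theory [14]: the comparison principle with Hopf's boundary lemma, short-time existence and uniqueness, Schauder estimates, and the De Giorgi-Nash theorem. The last states that bounded solutions of $f_t=(Df_z)_z$, with $D$ between two positive constants, obey interior Hölder estimates. These extend to boundaries where $f$ vanishes or the flux $Df_z$ is prescribed and bounded.

Our first result holds for every trajectory. *Equation (3) has a smooth solution for all times. Let $x(z,t)$ be the solution for a rod that covers the same distance $S(t)$ along a straight line, and let $\theta=\arctan x_z$. Then*

$$\vartheta(z,t)\le\theta(z,t)\le z,\qquad v_f(t)<1.\tag{5}$$

Thus straight dragging produces the largest tilt, and no maneuver drives the foot as fast as $v_*$.

To prove this, let $\mathbf p=\mathbf r_z$. Differentiating Eq. (3) and its boundary condition at the tip gives

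$$\mathbf p_t=(D\mathbf p_z)_z,\qquad\mathbf p(0,t)=0,\qquad D\mathbf p_z(h,t)=\dot{\mathbf a}.\tag{6}$$

Where $\rho=|\mathbf p|>0$, write $\mathbf p=\rho\mathbf e$. Projection on $\mathbf e$ yields $\rho_t=(D\rho_z)_z-D\rho|\mathbf e_z|^2$. Since $D\rho_z=\vartheta_z$, we have, wherever $\vartheta>0$,

$$\vartheta_t\le\cos^2\!\vartheta\;\vartheta_{zz},\qquad\vartheta_z(h,t)\le\dot S.\tag{7}$$

The angle $\theta$ satisfies both relations with equality and is therefore nonnegative. Its equation was also used in Ref. [10].

We first exclude horizontal tangents. On a finite time interval choose $U>\max\dot S$ and set

$$\Theta=\frac\pi2-\epsilon\,(2-e^{-y}),\qquad y=\frac{U(h-z)}{\epsilon},\qquad\epsilon=\frac\pi4e^{-4U^2t}.$$

Then $0<\Theta\le\pi/2-\epsilon$ and $\Theta_z(h,t)=U$. Moreover, $\cos^2\Theta<4\epsilon^2$ and $0<\Theta_{zz}\le U^2/\epsilon$, so that

$$\Theta_t=4U^2\epsilon\,[2-(1+y)e^{-y}]\ge4U^2\epsilon>\cos^2\!\Theta\;\Theta_{zz}.$$

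A first contact of $\vartheta$ with $\Theta$ cannot occur at $z=0$, where $\vartheta=0$. It cannot occur at $z=h$, where it would require $\vartheta_z\ge U$. In the interior it would give $\Theta_t\le\vartheta_t\le\cos^2\!\Theta\,\Theta_{zz}$, which is also impossible. Hence $\vartheta<\Theta$, and $\mathbf p$ is bounded on finite time intervals.

Each component of Eq. (6) is now a uniformly parabolic scalar equation with bounded boundary flux. Therefore $\mathbf p$, and with it $D$, is Hölder continuous. Schauder estimates for Eq. (3) then bound all derivatives, and the solution continues for all times.

On any finite time interval we have $\vartheta(h,t)\le ch$ for some $c<1$. Comparison with the stationary solution $cz$ of Eq. (7) gives $\vartheta\le cz$. Hence $v_f=|\mathbf p_z(0,t)|=\lim_{z\to0}\vartheta/z\le c<1$. The same argument gives $\theta\le z$.

Finally, wherever $w=\vartheta-\theta$ is positive, it obeys $w_t\le\cos^2\!\vartheta\,w_{zz}+Cw$ with $C=\max|\theta_{zz}|$, and $w_z\le0$ at the tip. It vanishes initially and at the floor. Thus $w\le0$, which completes the proof of Eq. (5).

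Our main result describes the length and position of the filament in terms of

$$Q_c(t)=\max_{0\le t'\le t}\big[S(t)-S(t')-c\,(t-t')\big],\qquad Q=Q_1.\tag{8}$$

This is the classical expression for the backlog of a queue with cumulative input $S$ and service rate $c$ [15]. *For every trajectory and all times,*

$$L(t)\le Q(t)+2+\ln(1+t).\tag{9}$$

Now let $\mathbf a=\boldsymbol\Gamma(S(t))$, where $\boldsymbol\Gamma(\sigma)$, $\sigma\in\mathbb R$, is a smooth plane curve parametrized by arclength. It may cross itself. Denote its unit tangent, normal, and curvature by $\mathbf t$, $\mathbf n$, and $k$, and assume $|k|\le1/R$. For $t<R^2/2$ define

$$j=\sqrt{1-2t/R^2},\qquad m=R(1-j)\le 2t/R.$$

*Then the filament has the form $\mathbf r=\boldsymbol\Gamma(\sigma)+n\,\mathbf n(\sigma)$ with $0\le\sigma\le S(t)$. Its offset $n$, and the lag $M=S-\sigma_f$ of the foot along the path, satisfy*

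$$|n|\le m,\qquad Q-\frac{m^2}2\le M\le\frac Lj.\tag{10}$$

Here $\sigma_f=\sigma(0,t)$. For a straight path, $m=0$ and $j=1$.

Equations (9) and (10) enclose both $L$ and $M$. Consider a fixed figure and speed protocol, magnified in space and time so that $S$ and $t$ are of order $R\gg1$. The filament then stays within $O(1)$ of the path, while

$$L=Q+O(\ln R),\qquad M=Q+O(\ln R).$$

Up to these errors, it is a copy of the most recent stretch of the trajectory, of length $Q$. The rod writes the filament, and the foot erases it at the rate $v_*$ whenever there is a backlog.

To prove Eq. (9), fix $t$ and $0<c<1$. For $0\le t'\le t$ consider the hairpin

$$Y(z,t')=S(t)-Q_c(t)-c\,(t-t')+g_c(z)-g_c(h).$$

By Eq. (8), $Y(h,t')\le S(t')$. Also $Y(z,0)\le Y(h,0)\le0$ and $Y_z(0,t')=0$. Comparison with the straight solution gives $Y\le x$. Together with Eq. (5), this yields

$$L\le\int_0^h\tan\theta\,dz=S(t)-x(0,t)\le Q_c(t)+g_c(h).\tag{11}$$

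Now $Q_c\le Q+(1-c)t$. Since $\cos ch=\sin[(1-c)\pi/2]\ge1-c$, we also have $g_c(h)\le-c^{-1}\ln(1-c)$. The choice $c=t/(1+t)$ bounds $(1-c)t$ by $1$ and $g_c(h)$ by $1+\ln(1+t)$. This proves Eq. (9).

For Eq. (10), note that $(\sigma,n)\mapsto\boldsymbol\Gamma+n\mathbf n$ is a local diffeomorphism for $|n|<R$. Starting from $\sigma=n=0$, these coordinates can be continued along the filament and in time as long as $|n|$ stays away from $R$, even across self-intersections of the path. With $J=1-kn$, we have $\mathbf r_z=J\sigma_z\mathbf t+n_z\mathbf n$, and Eq. (3) becomes

$$n_t=D\,(n_{zz}+kJ\sigma_z^2),\qquad\sigma_t=D\Big(\sigma_{zz}+\frac{J_z-kn_z}J\,\sigma_z\Big).\tag{12}$$

The boundary values are $(\sigma,n)=(S,0)$ at the tip and $\sigma_z=n_z=0$ at the floor.

Because $DJ^2\sigma_z^2\le1$, the source term in the first equation is at most $1/(R-|n|)$ in magnitude. The function $m$ solves $\dot m=1/(R-m)$ with $m(0)=0$. Comparison gives $|n|\le m$, so the coordinates persist and $J\ge j$. The second equation has no source term, and so $0\le\sigma\le S(t)$.

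The speed limit implies $|\dot\sigma_f|\le v_f/J<1/j$. Since $\int_0^t(j^{-1}-1)\,dt'=m^2/2$, we obtain for every $t'\le t$

$$\sigma_f(t)\le S(t')+(t-t')+m^2/2.$$

Minimizing over $t'$ gives $M\ge Q-m^2/2$. Lastly, $|\sigma_z|\le\rho/j$ gives $M\le L/j$, and Eq. (10) is proved.

The last estimate also fixes the height of the written filament. By Eq. (5), $|\sigma-\sigma_f|\le g_1(z)/j$, that is, $\cos z\le e^{-j|\sigma-\sigma_f|}$. Away from the foot, the filament is therefore exponentially close to the plane of the tip.

We next show that the speed and tilt profile of the hairpin persist on curved paths. Suppose that the rod accelerates monotonically and has constant speed $V$ for $t\ge t_0$. Let $\langle\cdot\rangle$ denote the time average over $[0,t]$. *If $V\ge1$ and $t<R^2/2$, then*

$$0\le1-\frac{\langle\vartheta\rangle}z\le1-\langle v_f\rangle\le(1-j)V+\frac{Vt_0+2+\ln(1+t)}t.\tag{13}$$

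The right side is small throughout the range $1\ll t\ll R^2$. As $\vartheta\le z$ and $v_f<1$ at every instant, both quantities are near their hairpin values for all but a small fraction of the time.

The last inequality in Eq. (13) follows from $t\langle v_f\rangle\ge j\sigma_f\ge jS-L$, Eq. (9), and the bounds $S\ge V(t-t_0)$ and $Q\le(V-1)t$. For the middle one, let $\rho_\eta=(\rho^2+\eta^2)^{1/2}$. Equation (6) gives $\partial_t\rho_\eta\le(D\,\partial_z\rho_\eta)_z$. Letting $\eta\to0$ shows that $\rho_t\le\vartheta_{zz}$ in the sense of distributions on $0<z<h$, where we set $\rho_t=0$ at zeros of $\rho$. Consequently $\vartheta-\int_0^z(z-z')\rho_t\,dz'$ is convex in $z$. It vanishes at $z=0$ with slope $v_f$ and hence is at least $v_fz$. Integrating in time and using $\int_0^t\rho_t\,dt'=\rho\ge0$ gives $\langle\vartheta\rangle\ge z\langle v_f\rangle$.

On a straight path the same protocol can be analyzed more precisely for every $V>0$. *The foot speed tends to $c=\min(V,1)$, and the shape $x(z,t)-x(0,t)$ tends to $g_c(z)$ for $z<h$. In dimensional units,*

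$$L(t)=o(1)+\begin{cases}-\dfrac\alpha V\ln\cos\dfrac{Vd}\alpha,&V<v_*,\\[2mm]\dfrac{2d}\pi\ln\dfrac{v_*t}d,&V=v_*,\\[2mm](V-v_*)\,t+L_0,&V>v_*,\end{cases}\tag{14}$$

*as $t\to\infty$, where $L_0$ is a constant.* At threshold $Q=0$, so the logarithm in Eq. (9) is sharp, including its coefficient.

For the proof we return to scaled units. The velocity $u=x_t=\theta_z$ obeys $u_t=(Du_z)_z$ with $u_z(0,t)=0$ and $u(h,t)=\dot S$. Since $\dot S$ is nondecreasing, $0\le u\le\dot S(t)$, and hence $u_z(h,t)\ge0$. The function $f=Du_z=\theta_t$ solves $f_t=Df_{zz}+(D_t/D)f$ and has nonnegative initial and boundary values. Thus $\theta$ is nondecreasing in $t$, and $u$ is nondecreasing in $z$.

The bound $\theta\le z$ makes the problem uniformly parabolic on compact subsets of $[0,h)$. There $\theta$ converges smoothly to a stationary solution $cz$, and $v_f\to c$. Equations (9) and (10) give $L/t\to\max(V-1,0)$, so that $c=\min(V,1)$. Monotone convergence yields the limiting shape and the first line of Eq. (14).

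For $V\ge1$, define $\delta=h-\theta(h,t)$, which is positive and tends to zero, and the mean position $A=h^{-1}\int_0^hx\,dz$. From $u=x_t=\theta_z$ and $\int_0^hg_1\,dz=h\ln2$ we obtain

$$\dot A=1-\frac\delta h,\qquad A-x(0,t)\to\ln2,\qquad-\ln\sin\delta=\int_0^hu\tan\theta\,dz.\tag{15}$$

If $V>1$, the last integral is at least $v_fL$, which grows linearly. Then $\delta$ decays exponentially, so $A-t$ and $x(0,t)-t$ converge. This proves the third line of Eq. (14).

If $V=1$, the function $1-u\ge0$ is nonincreasing in $z$ and has integral $\delta$. Hence $1-u\le\delta/z$. Using $\theta\le z$ for $z\le h/2$, we find

$$0\le L+\ln\sin\delta=\int_0^h(1-u)\tan\theta\,dz\le C\delta\,(1+L)$$

with a constant $C$. It follows that $\delta L\to0$ and then that $\delta e^L\to1$. By Eq. (15), $B=S-A$ satisfies $B=L-\ln2+o(1)$ and, for $t\ge t_0$, $\dot B=\delta/h$. Therefore $d(e^B)/dt\to1/(2h)$, which gives $e^L\sim t/h$ and the second line of Eq. (14).

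On curved paths, Eq. (10) is restricted to $t<R^2/2$. Some restriction of this kind is necessary, because the written arcs contract under their own tension. Let $\ell$ be the total length of the free filament, and suppose that $|\mathbf a|\le R_0$ and $\dot S\le V$. *Then, in dimensional units,*

$$\ell(t)\le\frac{VR_0^2}\alpha+2(R_0+d),\qquad\limsup_{t\to\infty}\langle\ell\rangle\le\frac{VR_0^2}{3\alpha}+\frac43(R_0+d).\tag{16}$$

*The second bound holds for any smooth initial graph, and its factor $1/3$ cannot be lowered.* Unlimited stretching is thus impossible in a finite vessel, however fast the rod moves.

For the proof, let $s$ be arclength, $\boldsymbol\kappa=\mathbf X_{ss}$, $r=|\mathbf r|$, and $b=R_0+h$. We regard $\mathbf r$ as a horizontal vector in space. The foot moves perpendicularly to the filament, so the first variation formula gives

$$\frac d{dt}\int F\,ds=\int(\nabla F\cdot\boldsymbol\kappa-F\kappa^2)\,ds+\big(F\,\dot{\mathbf a}\cdot\mathbf X_s\big)_{\rm tip}\tag{17}$$

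for any smooth function $F$ of position. Integration by parts and $\sin^2\vartheta\ge1-\cos\vartheta$ give

$$\int\mathbf r\cdot\boldsymbol\kappa\,ds=(\mathbf r\cdot\mathbf X_s)_{\rm tip}-\int\sin^2\!\vartheta\,ds\le b-\ell.\tag{18}$$

For the vertical initial filament, the maximum principle gives $r\le R_0$. Equation (18) then implies $\ell-b\le R_0(\ell\int\kappa^2ds)^{1/2}$, and hence $\int\kappa^2ds\ge(\ell-2b)/R_0^2$. Equation (17) with $F=1$ yields $\dot\ell\le V-(\ell-2b)/R_0^2$, which proves the first bound.

For the second bound take $F=r^2$. Since $(r\kappa-1)^2\ge0$, the integrand $2\mathbf r\cdot\boldsymbol\kappa-r^2\kappa^2$ is at most $4\mathbf r\cdot\boldsymbol\kappa+1$. Therefore

$$\frac d{dt}\int r^2ds\le VR_0^2+4b-3\ell.$$

The integral on the left is nonnegative, and time averaging gives the claim.

Optimality follows from filaments that rotate rigidly about the vertical axis with angular velocity $\Omega>0$. These belong to the known family of rotating solitons [16], which we now match to the anchor. With $\mathbf K=\hat{\mathbf z}\times\mathbf X$ and $\mu=\mathbf K\cdot\mathbf X_s$, they solve

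$$\mathbf X_{ss}=\Omega\,(\mathbf K-\mu\mathbf X_s),\qquad\mathbf X(0)=(r_f,0,0),\qquad\mathbf X_s(0)=\hat{\mathbf z}.$$

Setting $q=rr_s$, direct differentiation gives

$$\mu_s=\Omega\,(r^2-\mu^2),\qquad q_s=\sin^2\!\vartheta-\Omega\mu q,\qquad z_{ss}=-\Omega\mu z_s.\tag{19}$$

Since $|\mu|\le r$, we find in turn that $\mu_s\ge0$, $\mu\ge0$, $q\ge0$, and $z_s>0$.

Suppose that the curve reaches height $h$ at arclength $\ell$ and radius $R_0$. The second equation in (19) gives

$$\int_0^\ell\sin^2\!\vartheta\,ds=q(\ell)+\Omega\int_0^\ell\mu r\,r_s\,ds.$$

The left side lies between $\ell-h$ and $\ell$. On the right we use $r^2-\mu_s/\Omega\le\mu r\le r^2$, $0\le r_s\le1$, and $0\le q(\ell),\mu(\ell)\le R_0$. The result is

$$\Big|\,\ell-\frac\Omega3\,(R_0^3-r_f^3)\Big|\le R_0+h.\tag{20}$$

The foot speed is $c=\Omega r_f$. Because $r\ge r_f$, Eq. (19) gives $\Omega\mu\ge c\tanh cs$ and hence $z_s\le\operatorname{sech}cs$. Reaching height $\pi/2$ therefore requires $c<1$.

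Such solutions exist for all $\Omega$ and $R_0$. Indeed, the set of $r_f\ge0$ for which height $h$ is reached is relatively open, is bounded by $1/\Omega$, and contains $r_f=0$, where $R_0=0$. At the upper end of its first component, $\ell$ must diverge, since otherwise that end point would belong to the set. By Eq. (20), $R_0$ diverges as well, and by continuity it takes every positive value.

With $V=\Omega R_0$ and $r_f<1/\Omega$, Eq. (20) gives $\ell\ge\frac13R_0^2(V-V^{-2})-R_0-h$. Letting $V\to\infty$ shows that the factor $1/3$ in Eq. (16) is optimal.

These solutions also have a simple limit for large circles. Fix $V>1$ and let $R_0\to\infty$, so that $\Omega\to0$ and $\ell\ge R_0-r_f\to\infty$. If $c\to c_\infty$ along a subsequence, then $\Omega r\to c_\infty$ on bounded intervals of $s$, and Eq. (19) gives $z_s\to\operatorname{sech}c_\infty s$. The height never exceeds $\pi/2$, which forces $c_\infty=1$. In dimensional units,

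$$r_f\sim\frac{v_*}V\,R_0,\qquad\ell\sim\frac{VR_0^2}{3\alpha}\Big(1-\frac{v_*^3}{V^3}\Big).\tag{21}$$

The foot settles on the inner circle on which its limiting speed just keeps pace with the rotation of the rod. We make no claim about the stability of these rotating states.

Our results can be evaluated for the conditions of Ref. [5], where $\alpha=2.05\times10^{-5}$ cm²/s and $V=1.67\times10^{-4}$ cm/s. Equation (14) predicts that stretching ceases for gaps below $\pi\alpha/(2V)=0.19$ cm. The gaps $d=0.2$, $0.45$, and $0.75$ cm used there correspond to $V/v_*=1.04$, $2.3$, and $3.9$, so the smallest lies close to the logarithmic threshold. If the rod is stopped after a long run of duration $T$ at $V>v_*$, Eq. (8) predicts that the filament retracts at speed $v_*$ and is used up at time $t\approx VT/v_*$. For $d=0.45$ cm and a rod confined to a disk of radius 1 cm, Eq. (16) limits the long-time mean length to less than 4.7 cm.

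In conclusion, the hairpin speed found for straight, steady dragging is a strict bound for every horizontal motion of the anchor. It sets the threshold for stretching and the rate at which a written filament is erased. Curved shapes can be written, with the errors given by Eqs. (9) and (10), but their length in a finite region is limited by Eq. (16). The model omits twist, depinning, filament rigidity [17], and the interaction of nearby segments. Such interactions will matter where a trajectory crosses itself, and Eqs. (8)–(10) indicate which protocols bring the rod back to a crossing before the filament there has been erased.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] J. P. Keener, Physica D **31**, 269 (1988).

[3] V. N. Biktashev, A. V. Holden, and H. Zhang, Phil. Trans. R. Soc. A **347**, 611 (1994).

[4] Z. A. Jiménez, B. Marts, and O. Steinbock, Phys. Rev. Lett. **102**, 244101 (2009).

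[5] H. Ke, Z. Zhang, and O. Steinbock, Phys. Rev. E **91**, 032930 (2015); arXiv:1412.1817.

[6] R. Majumder *et al.*, eLife **7**, e41076 (2018).

[7] W. W. Mullins, J. Appl. Phys. **27**, 900 (1956).

[8] S. Dutta and O. Steinbock, Phys. Rev. E **81**, 055202(R) (2010).

[9] S. J. Altschuler and L. F. Wu, Math. Ann. **295**, 761 (1993).

[10] B. Lou, X. Wang, and L. Yuan, arXiv:1907.11535.

[11] M. Langford, Y. Liu, and G. McNamara, arXiv:2404.01525.

[12] H. T. Nguyen and A. A. Vogiatzi, arXiv:2602.20865.

[13] S. J. Altschuler and M. A. Grayson, J. Differential Geom. **35**, 283 (1992).

[14] O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968); G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).

[15] D. V. Lindley, Proc. Cambridge Philos. Soc. **48**, 277 (1952); E. Reich, Ann. Math. Statist. **29**, 563 (1958).

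[16] D. J. Altschuler, S. J. Altschuler, S. B. Angenent, and L. F. Wu, Nonlinearity **26**, 1189 (2013); arXiv:1207.4051.

[17] E. Nakouzi, Z. A. Jiménez, V. N. Biktashev, and O. Steinbock, Phys. Rev. E **89**, 042902 (2014).
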